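# Planar L-Drawings of Plane Digraphs and of DAGs Beyond st-Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the plane digraphs that have a planar L-drawing and recognize them in near-linear time. It follows that every bimodal plane digraph has such a drawing, even if it contains 2-cycles. For upward- and upward-rightward-planar L-drawings, we give a local characterization and a near-linear test for all plane DAGs. When the embedding is free, we extend the linear-time algorithm of Chaplick et al. for st-graphs to DAGs with one sink and $\sigma$ sources, in $O(\sigma n)$ time. In contrast, testing for an upward-planar L-drawing is NP-complete for DAGs with one source.

## 1 Introduction

An *L-drawing* [1] of a digraph places the vertices at points with distinct $x$- and $y$-coordinates. Each edge runs vertically from its tail and then horizontally to its head. The drawing is *planar* if edges may overlap but never cross. It is *upward-planar* if, in addition, all vertical segments point up, and *upward-rightward-planar* if all horizontal segments also point right.

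Planar L-drawings are Kandinsky drawings [13] with one bend per edge and restricted angles. They were introduced by Chaplick et al. [11], who proved that their existence is NP-complete to decide. They also gave a linear-time test for the case where both the embedding and the ports of all edges are fixed. For st-graphs, they characterized upward- and upward-rightward-planar L-drawings by means of Gronemann's bitonic st-orderings [15]. Their main result is a linear-time test for such drawings of st-graphs over all embeddings; see also [2]. Among other questions, they asked whether plane digraphs can be tested efficiently, whether all bimodal graphs can be drawn, and whether their algorithm extends to single-source digraphs.

Angelini, Chaplick, Cornelsen, and Da Lozzo made the closest progress. They drew the bimodal plane digraphs without 2-cycles, and those whose underlying graph is a planar 3-tree [3]. In the upward case [4], they gave linear-time tests for DAGs with a single source or a single sink, provided that the embedding is fixed or the DAG is biconnected and series-parallel. They left open general plane DAGs, as well as general single-source and single-sink DAGs.

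We settle these questions. Throughout, $n$ is the number of vertices.

1. A plane digraph can be tested for a planar L-drawing in $O(n\log^2 n/\log\log n)$ time (Theorem 1). This contrasts with the Kandinsky model, where bend minimization is NP-hard for a fixed embedding [10].
2. We characterize the plane digraphs that have a planar L-drawing (Theorem 2). All bimodal ones do (Corollary 1).
3. We characterize upward- and upward-rightward-planar L-drawings of arbitrary DAGs (Theorem 3) and test every plane DAG in $O(n\operatorname{polylog} n)$ time (Theorem 4).
4. With a free embedding, the upward problem is NP-complete for single-source DAGs (Theorem 5). For single-sink DAGs with $\sigma$ sources it can be solved in $O(\sigma n)$ time (Theorem 6). The case $\sigma=1$ is the main result of [11].

The upward problems are thus classified as follows.

| | fixed embedding | free, one sink | free, one source | free, any DAG |
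|---|---|---|---|---|
| upward | near-linear | $O(n^2)$ | NP-complete | NP-complete |
| upward-rightward | near-linear | $O(n^2)$ | $O(n^2)$ | NP-complete |

## 2 Preliminaries

Digraphs have no loops or repeated edges, but they may have 2-cycles. Since components can be drawn separately, we assume that digraphs are connected and have at least one edge. A *plane* digraph has a fixed rotation system and a fixed outer face. We use SPQR-trees [12] in the standard way.

An *angle* is formed by an edge and its clockwise successor at a common vertex. It is a *switch* if both edges are incoming or both are outgoing. Let $\operatorname{mod}(v)$ be the number of angles at $v$ that are not switches. A plane digraph is *4-modal* if $\operatorname{mod}(v)\le4$ for all $v$, and *bimodal* if $\operatorname{mod}(v)\le2$ for all $v$.

A face $f$ has $\deg f$ angles, of which $\operatorname{sw}(f)$ are switches. Switches of outgoing and of incoming edges alternate along $f$, so $\operatorname{sw}(f)$ is even. We set $\varepsilon(f)=1$ for inner faces and $\varepsilon(f)=-1$ for the outer face.

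**L-drawings.** A *shape* gives every angle $\alpha$ a size $a(\alpha)\in\{0,\dots,4\}$, in units of $\pi/2$. It also says on which side of each edge the bend is convex; the bend is reflex on the other side. The next lemma restates the integer program of [11, Sect. 3.2], which builds on [6, 13, 21].

**Lemma 1 ([11]).** *A shape of a plane digraph is realized by a planar L-drawing if and only if the following conditions hold.*

- **(S1)** *The size $a(\alpha)$ is even exactly if $\alpha$ is a switch, and the sizes around each vertex sum to 4.*
- **(S2)** *In each face $f$, the sum $\sum_{\alpha\in f}(2-a(\alpha))$, plus the number of convex bends, minus the number of reflex bends, equals $4\varepsilon(f)$.*
- **(S3)** *Each angle of size 0 can be assigned one of its two edges whose bend is reflex on the side of that angle, so that no edge is assigned twice.*

Given such a shape, coordinates can be computed in linear time by standard compaction; see [3].

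**Upward embeddings.** An *upward embedding* is a bimodal plane DAG with one *large* angle at each source and each sink, such that every face $f$ contains $\operatorname{sw}(f)/2-\varepsilon(f)$ large angles. Every upward-planar drawing induces an upward embedding [8].

An upward embedding orders the outgoing and the incoming edges of each vertex from left to right. We call these orders the *out-list* and the *in-list*. Clockwise around a vertex we see the out-list and then the reversed in-list. At a source or a sink, the large angle takes the place of the empty list.

## 3 General Planar L-Drawings

### 3.1 Fixed Embedding Setting

Chaplick et al. observed that (S1) and (S2) form a flow problem [11]. Our observation is that (S3) can be included. Each edge has exactly one bend, so it suffices to count reflex bends, and each edge can act as a source of one unit.

Let $G$ be a 4-modal plane digraph. The network $N(G)$ has a node for every vertex, edge, angle, and face. It has uncapacitated arcs

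- from each vertex to its angles,
- from each edge to the angles it bounds, one arc for each end and side, and
- from each angle to its face.

A vertex $v$ supplies $2-\operatorname{mod}(v)/2$ units, and an edge supplies one unit. A switch demands one unit, and a face $f$ demands
$$d(f)=\deg f-\operatorname{sw}(f)/2-2\varepsilon(f).$$
We have $d(f)\ge0$, because a triangle has at most two switches and a 2-cycle has none. By Euler's formula, total supply equals total demand.

**Lemma 2.** *$G$ has a planar L-drawing if and only if $N(G)$ has a feasible flow.*

*Proof.* Consider a shape that satisfies (S1)–(S3). Let each vertex send $\lfloor a(\alpha)/2\rfloor$ units to each of its angles $\alpha$. By (S1), this is exactly its supply. Let each edge send its unit to an angle on its reflex side, namely to the angle it is assigned to if there is one. By (S3), every switch receives at least one unit.

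Let $r_f$ be the number of reflex bends in $f$. The angles of $f$ receive $X_f=r_f+\sum_{\alpha\in f}\lfloor a(\alpha)/2\rfloor$ units in total. The left-hand side of (S2) equals
$$2\deg f-2\sum_{\alpha\in f}\lfloor a(\alpha)/2\rfloor-(\deg f-\operatorname{sw}(f))+(\deg f-2r_f)=2\deg f+\operatorname{sw}(f)-2X_f .$$
So (S2) is equivalent to $X_f-\operatorname{sw}(f)=d(f)$, which says that the demand of $f$ is met.

Conversely, take a feasible flow, which we may assume to be integral. If $\alpha$ receives $x$ units from its vertex, set $a(\alpha)=2x$ if $\alpha$ is a switch and $a(\alpha)=2x+1$ otherwise. Make each bend reflex on the side to which its edge sends its unit. Then (S1) holds, and (S2) holds by the computation above. An angle of size 0 is a switch that receives nothing from its vertex, so it receives the unit of one of its edges. This gives (S3). ∎

**Theorem 1.** *It can be decided in $O(n\log^2n/\log\log n)$ time whether a plane digraph has a planar L-drawing. If so, a drawing can be constructed in the same time.*

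*Proof.* By (S1), we can reject digraphs that are not 4-modal. The network $N(G)$ has linear size. It is planar, as we see by placing each angle node in its corner of the face. Finding a feasible flow for given supplies and demands in a planar network reduces in linear time to a shortest-path computation with negative lengths in the dual [19]. This takes the stated time [20]. ∎

### 3.2 A Characterization via Weights of Faces

Let $H$ be a connected subgraph of $G$ with at least one edge. An angle $\beta$ of $H$ is a union of consecutive angles of $G$. Let $m(\beta)$ be the number of these that are not switches. The *weight* of $\beta$ is
$$w(\beta)=2-|m(\beta)-1| .$$
The weight $w(g)$ of a face $g$ of $H$ is the total weight of its angles.

**Theorem 2.** *A plane digraph has a planar L-drawing if and only if it is 4-modal and every face $g$ of every connected subgraph with at least one edge satisfies $w(g)\ge4\varepsilon(g)$.*

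*Proof.* Let $G$ be 4-modal. Call a node set $X$ of $N(G)$ *closed* if no arc enters it, and let $s(X)$ be its supply minus its demand. By the max-flow min-cut theorem, a feasible flow exists if and only if $s(X)\ge0$ for all closed $X$.

For a connected subgraph $H$ with at least one edge, let $Z$ be its number of angles with $m(\beta)=0$, and put
$$\Phi(H)=\sum_{v\in V(H)}\bigl(2-\operatorname{mod}(v)/2\bigr)+|E(H)|-Z .$$
Euler's formula gives $2|V(H)|+|E(H)|=\sum_g\bigl(\tfrac32\deg g-2\varepsilon(g)\bigr)$, where $g$ ranges over the faces of $H$. Moreover, $w(\beta)/2$ equals $\tfrac32-m(\beta)/2$ if $m(\beta)>0$, and it is one less if $m(\beta)=0$. Hence
$$\Phi(H)=\sum_g\bigl(w(g)/2-2\varepsilon(g)\bigr).\tag{1}$$
If $g$ is also a face of $G$, then its term in (1) equals $d(g)$.

"$\Leftarrow$": Let $X$ be closed. Let $H$ consist of the vertices in $X$ and of those edges in $X$ that have both ends in $X$. An edge with no end in $X$ only adds supply, so we may drop it. Every other node of $X$ belongs to, or is attached to, exactly one component of $H$. We may therefore assume that $H$ is connected.

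If $H$ is a single vertex, then $X$ contains no face and at most as many angles as edges, so $s(X)\ge0$.

Otherwise, consider an angle $\beta$ of $H$. The edges of $X$ strictly inside $\beta$ have no second end in $X$, so they lie in no other angle of $H$. The switches of $X$ in $\beta$ outnumber these edges by at most one. They do not outnumber them if $m(\beta)>0$. To see this, fix a non-switch in $\beta$ and map each switch to its edge on the side facing that non-switch. It follows that
$$s(X)\ge\Phi(H)-\sum_{f\in X}d(f).$$
Every face $f\in X$ is a face of $H$ and cancels its own term in (1). The remaining terms are nonnegative by assumption.

"$\Rightarrow$": Let $g$ be a face of $H$. If $g$ is a face of $G$, use $d(g)\ge0$. Otherwise, add to $H$ all of $G$ that is not inside $g$. Now all other faces of $H$ are faces of $G$. Let $X$ consist of

- the vertices and edges of $H$,
- the faces of $H$ other than $g$, together with their angles, and
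- all angles and edges of $G$ inside those angles $\beta$ of $g$ that have $m(\beta)=0$.

This set is closed. Each such $\beta$ contributes one more switch than it contributes edges, and an edge contributed twice only lowers the supply. So (1) gives $0\le s(X)\le w(g)/2-2\varepsilon(g)$. ∎

**Corollary 1.** *Every bimodal plane digraph has a planar L-drawing, whether or not it has 2-cycles.*

*Proof.* We always have $m(\beta)\le2$, so every angle has weight at least 1. This settles outer faces and faces of degree at least 4. An angle formed by an incoming and an outgoing edge has odd $m(\beta)$, and thus weight 2. A triangle has at least one such angle, and a 2-cycle has two. ∎

## 4 Upward- and Upward-Rightward-Planar L-Drawings

### 4.1 A Characterization via Lists

Fix an upward embedding. A *marking* gives each edge a mark $-$, $0$, or $+$. It is *good at* a vertex $v$ if both of the following hold.

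- The out-list of $v$ is empty or reads $-\cdots-\,0\,+\cdots+$, where either run may be empty.
- In the in-list of $v$ all marks are $0$, except that the first may be $+$ and the last may be $-$.

A marking is *good* if it is good at every vertex. A *conflict* is a pair of edges $e,e'$ in one out-list, with $e$ before $e'$, such that $e$ is not last in its in-list and $e'$ is not first in its in-list. For st-graphs, conflicts amount to Gronemann's forbidden configuration [15].

**Theorem 3.** *For an upward embedding of a DAG, the following are equivalent.*

1. *It is induced by an upward-planar L-drawing.*
2. *It has a good marking.*
3. *It has no conflict.*

*Likewise, it is induced by an upward-rightward-planar L-drawing if and only if it has a good marking without $-$, that is, if and only if every edge is first in its out-list or first in its in-list.*

*Proof.* "2 ⇔ 3": In a good marking, an edge that is not last in its in-list is marked $0$ or $+$. All later edges of its out-list are then marked $+$, so they are first in their in-lists. Conversely, assume that there is no conflict. In each out-list, give the mark $0$ to the first edge that is not last in its in-list, or to the final edge if there is none. This determines a good marking.

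"1 ⇒ 2": At each vertex, give the mark $0$ to the outgoing edge with the highest head. Mark the other outgoing edges $-$ if they turn left and $+$ if they turn right. An out-list consists of the left-turning edges by increasing height, followed by the right-turning edges by decreasing height. So it reads as required.

If $(u,v)$ is marked $-$, then the vertical segment at $u$ continues above $v$. An edge entering $v$ from further right would cross that segment. Hence $(u,v)$ is last in its in-list. The mark $+$ is symmetric.

"2 ⇒ 1": Let $\tau(e)=1$ if $e$ is marked $-$, and let $\tau(e)=-1$ otherwise. We let every edge leave its tail upward and turn left if $\tau(e)=1$, and right otherwise. Only the last edge of an in-list can turn left. We obtain the sizes below, and they satisfy (S1).

| angle | size $a$ | contribution |
|---|---|---|
| between consecutive edges of an out-list | $0$ | $2$ |
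| between consecutive edges $e,e'$ of an in-list | $\tau(e')-\tau(e)$ | $2$ |
| between the first in-edge $e$ and the first out-edge | $2+\tau(e)$ | $0$ |
| between the last out-edge and the last in-edge $e'$ | $2-\tau(e')$ | $0$ |
| large, at a source | $4$ | $-2$ |
| large, at a sink with first edge $e$ and last edge $e'$ | $4+\tau(e)-\tau(e')$ | $-2$ |

In (S2), the bend of $e$ counts $\tau(e)$ in the face on its left and $-\tau(e)$ in the face on its right. Add these amounts to the terms $2-a$ of the two angles next to $e$ at its head. The result is the last column. A face $f$ with $L$ large angles therefore has total $2\operatorname{sw}(f)-4L=4\varepsilon(f)$, which is (S2).

For (S3), assign to each angle within an out-list the edge further from the mark $0$. That edge is marked $\pm$ and turns away from the angle. Assign to each angle of size 0 between consecutive edges $e,e'$ of an in-list the edge $e'$. This edge turns right and is not first, so it is marked $0$ and is not assigned elsewhere.

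Lemma 1 now yields a drawing. Since the DAG is connected, after a rotation all edges have the intended directions.

Finally, no edge is marked $-$ in "1 ⇒ 2" if no edge turns left, and no edge turns left in "2 ⇒ 1" if no edge is marked $-$. This proves the upward-rightward statement. ∎

Both drawing problems are thus in NP. If every edge of a DAG is subdivided once, then every upward embedding satisfies the upward-rightward condition. Since testing upward planarity is NP-hard [14], we obtain the following.

**Corollary 2.** *It is NP-complete to decide whether a DAG has an upward-rightward-planar L-drawing.*

### 4.2 Fixed Embedding Setting

For a plane DAG with many sources and sinks, the large angles remain to be chosen.

**Theorem 4.** *It can be decided deterministically in $O(n\operatorname{polylog}n)$ time whether a plane DAG has an upward- (upward-rightward-) planar L-drawing. If so, a drawing can be constructed in the same time.*

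*Proof.* We may assume that the DAG is bimodal. Its upward embeddings correspond to the integer vectors $\ell\ge0$, indexed by angles, that satisfy the following equations. The sum of $\ell$ at a vertex is 1 for a source or sink and 0 otherwise. The sum of $\ell$ in a face $f$ is $\operatorname{sw}(f)/2-\varepsilon(f)$.

By Euler's formula, the vertex totals and the face totals agree. So we can find an integer solution $\ell_0$ of the equations, ignoring signs, along a spanning tree of the vertex–face incidence graph. This takes linear time, and the entries of $\ell_0$ are $O(n)$ in absolute value.

The *medial graph* has a node for each edge of the DAG, and an arc from $e$ to $e'$ for each angle $(e,e')$. It is connected and plane. Its faces are bounded by directed closed walks, one for each vertex and each face of the DAG. Hence the integer solutions of the equations are exactly the vectors
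$$\ell(e,e')=\ell_0(e,e')+\varphi(e')-\varphi(e),\qquad \varphi\colon E\to\mathbb Z .$$
A lower bound on the sum of $\ell$ along a directed walk of the medial graph is therefore a difference constraint on $\varphi$. This includes the constraints $\ell\ge0$.

Call an edge *relevant* if its head has in-degree at least 2. Both edges of a conflict are relevant, and no relevant edge is both first and last in its in-list. So if there is a conflict, then there is one between two edges that are consecutive among the relevant edges of an out-list.

Let $e=(u,v)$ be relevant, and let $e'=(u,v')\neq e$ be the next relevant edge leaving $u$ in clockwise order. Consider the angle preceding $e$ at $v$, the angles from $e$ clockwise to $e'$ at $u$, and the angle following $e'$ at $v'$. These form a directed walk in the medial graph. The pair $e,e'$ is a conflict exactly if all of them are switches and none is large. Whenever all of them are switches, we require that $\ell$ sums to at least 1 along the walk.

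For upward-rightward drawings, consider instead, for each edge $e$, the angle preceding $e$ at its tail and the angle following $e$ at its head. If both are switches, we require that $\ell$ sums to at least 1 on them.

In both cases we obtain, in linear time, $O(n)$ difference constraints with constants of size $O(n)$. Solving them is a shortest-path problem with negative integer lengths, which takes deterministic near-linear time [16, 18]. Theorem 3 completes the proof. ∎

### 4.3 Variable Embedding Setting: One Source

Our reduction uses three gadgets.

A *tie* between $x$ and $y$ is a path $x\to x'\to z\leftarrow y'\leftarrow y$ with three new vertices.

A *wire* between $a$ and $b$ has new vertices $p,q,p',q'$, two ties, and the edges
$$a\to p,\quad p\to q,\quad a\to q,\qquad b\to p',\quad p'\to q',\quad b\to q' .$$
In an *inverting* wire, the ties join $p$ to $p'$ and $q$ to $q'$. In a *copying* wire, they join $p$ to $q'$ and $q$ to $p'$. The *value* of the wire at $a$ is 1 if $(a,q)$ is first in the in-list of $q$, and 0 if it is last. The value at $b$ is defined likewise. Values depend only on the rotations at $q$ and $q'$.

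Together with an $a$–$b$ path through the rest of the graph, a wire is a subdivided triangular prism. It therefore has exactly two embeddings, which are mirror images. Reading off the rotations gives the values $(0,1)$ or $(1,0)$ for an inverting wire, and $(0,0)$ or $(1,1)$ for a copying wire.

In our construction, only ends of wires will have two relevant outgoing edges. Moreover, each wire contributes exactly one relevant edge at each of its ends. So an upward embedding will have no conflict if and only if *the values of the wires are nondecreasing along every out-list*.

A *clause gadget* from $u$ to $v$ has new vertices $c,w$ and the edges $u\to c$, $c\to v$, $c\to w$. A copying wire and an inverting wire, the *twins*, both join $u$ to $w$. One more copying wire, the *connector*, joins $w$ to $v$. The edge $(c,v)$ will be the only edge entering $v$.

Together with a $u$–$v$ path through the rest of the graph, the gadget has the structure of $K_4$ with one doubled edge. Apart from flipping wires and exchanging the twins, it has two embeddings.

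- **(I)** The connector comes after the twins at $w$, and before all other wires at $v$.
- **(II)** The connector comes before the twins at $w$, and after all other wires at $v$.

**Lemma 3.** *Suppose that $u$ has one further wire, which follows the gadget in the out-list and has value $b_1$. Suppose that $v$ has two further wires, with values $b_2,b_3$ in the order of the out-list. The gadget can be embedded without conflicts at $u,v,w$ if $(b_1,b_2,b_3)$ is $(1,0,1)$, $(0,1,1)$, or $(0,0,0)$. This is impossible for $(0,0,1)$.*

*Proof.* If $b_1=0$, both twins must have value 0 at $u$, so their values at $w$ are 0 and 1. In (I), the connector must then have value 1, which forces $b_2=b_3=1$. In (II), it must have value 0, which forces $b_2=b_3=0$. Both cases are free of conflicts if we order the twins to read $0,1$ at $w$.

For $(1,0,1)$, use (I) and give all three wires the value 0 at $w$. Order the twins to read $0,1$ at $u$. ∎

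Call the $i$-th further wire *selected* if $b_i$ differs from the $i$-th entry of $(0,0,1)$. By Lemma 3, at least one wire must be selected, and any one of the three can be the only selected wire.

**Theorem 5.** *It is NP-complete to decide whether a DAG has an upward-planar L-drawing, even if it is biconnected and has a single source.*

*Proof.* We reduce from planar monotone 3-SAT, which is NP-complete [7]. An instance comes with a plane incidence graph in which the positive occurrences of each variable are consecutive around that variable. By repeating literals along parallel edges, we may assume that each clause has exactly three occurrences.

*Construction.* Subdivide each edge of the incidence graph by a *midpoint*. Both halves will become wires. Split each clause vertex into a *clause edge* $u\to v$, leaving one occurrence at $u$ and two at $v$.

Next we extend the clause edges to a spanning out-tree that contains no wire. Place a new vertex $z_f$ in each face $f$. Choose a rooted spanning tree of the dual of the incidence graph, and let $s$ be the new vertex of the root face. For each tree edge from a parent $f$ to a child $g$, add $z_f\to m\to z_g$, where $m$ is the midpoint of the crossed edge. Then add an edge from a suitable $z_f$ to

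- each remaining midpoint,
- each variable, at an angle from which the positive occurrences come clockwise before the negative ones, and
- each tail $u$ of a clause edge, at the angle preceding the clause edge.

The resulting graph is simple and plane. Complete it to a plane triangulation $K$. Replace the edges added in this last step by ties, the clause edges by clause gadgets, and the halves by wires.

It remains to choose the types of the two wires at each midpoint $m$. Call the value 1 *bad* for the wire that comes earlier in the out-list of $m$, and the value 0 *bad* for the later wire. There is a conflict at $m$ exactly if both values are bad. We say that an occurrence is *asserted* if its wire has value 1 at the variable and the occurrence is positive, or has value 0 there and the occurrence is negative. Choose the types so that

- the wire to the clause is bad at $m$ exactly if it is selected, and
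- the wire to the variable is bad at $m$ exactly if the occurrence is not asserted.

Thus there is no conflict at $m$ exactly if selection implies assertion. The resulting DAG $G$ is biconnected and has polynomial size, and its only source is $s$.

*Drawings give assignments.* The graph $K$ is triconnected, and each gadget stays connected when its two terminals are removed. So in every embedding of $G$, the edges of a gadget are consecutive at each terminal, and the gadgets are arranged as in $K$ up to a reflection. Reflecting an upward-planar L-drawing gives another one, so we may assume that they are arranged as in $K$.

Every end of a wire has exactly one incoming edge, so its out-list is determined by its rotation. By Lemma 3, each clause has a selected wire, and the corresponding occurrence is asserted. A positive and a negative occurrence of one variable cannot both be asserted, since the value 1 would then precede the value 0. So the asserted occurrences extend to a satisfying assignment.

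*Assignments give drawings.* Give all wires at a variable the value 1 if it is true and the value 0 if it is false. In each clause, select exactly one true literal, and embed the gadget by Lemma 3. All out-lists of wire ends are now nondecreasing. Choose an outer face at $s$. By Theorem 3, it remains to show that this embedding has an upward-planar drawing.

Delete the sinks of all ties and the edges $(a,q)$ and $(b,q')$ of all wires. What remains is an out-tree rooted at $s$. Draw it upward with the given rotations and with all leaves on a horizontal line. The ties pair up leaves without crossings, so we can close them above this line. Each edge $(a,q)$ bounds a triangular face with $a\to p\to q$, so we can draw it alongside that path. The same holds for the edges $(b,q')$. ∎

### 4.4 Variable Embedding Setting: One Sink

As in [4, 11], we compute information bottom-up in an SPQR-tree. The distinction between arrows and forks below, and the forest used for R-nodes, adapt ideas from upward planarity testing [9, 17].

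Let $G$ be a DAG with a single sink $t$. We say that an edge marked $-$ *pays* the face on its right, and that an edge marked $+$ pays the face on its left. In a good marking, these payments correspond one-to-one to the angles between consecutive edges of out-lists. Each face $f$ has $\operatorname{sw}(f)/2$ switches of outgoing edges, and those that are not paid are large. Hence the condition on large angles says that

> the large angle of $t$ is in the outer face, the outer face is not paid, and every inner face is paid exactly once.

A *solution* is a planar embedding with lists and a good marking that satisfies this condition. By Theorem 3, we have to find a solution. In a solution, all edges entering $t$ are marked $0$, since otherwise one of them would pay the outer face.

**Blocks.** Each block of $G$ has a single sink, and it has no more sources than $G$. If $G$ has a drawing, then so does each block. Conversely, we can attach a solution for a block at its sink $c$ to a solution for the part already built. Insert its edges into the in-list of $c$ directly after the first edge if that edge is marked $+$, and at the start otherwise. The marking stays good, and all payments remain correct. So we may assume that $G$ is a block.

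The lowest vertex of a drawing is a source $r$ whose large angle is in the outer face. We try all sources $r$. Add a reference edge $rt$, and discard $r$ if the result is not planar. Root the SPQR-tree at the reference edge, and split S-nodes so that each has two children. We identify nodes with their pertinent graphs.

**Requests.** Every sink of a pertinent graph $H$ is a pole. If both poles are sinks of $H$, we call $H$ a *fork*. Otherwise $H$ is an *arrow*, whose *head* is its sink and whose *tail* is the other pole. An arrow contains a directed path from its tail to its head.

A *partial solution* for $H$ is a planar embedding with both poles on the outer face, with lists at the other vertices and with a marking. The marking must be good at all non-poles and pay each inner face exactly once. The poles split the outer face into two *sides*. At each pole, the edges of $H$ form a clockwise sequence from one side to the other.

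Let $z$ be the number of edges that leave a pole and are marked $0$. Then $|V(H)|-2+z$ edges are marked $0$, and there are $|E(H)|-|V(H)|+1$ inner faces. Consequently,
$$\text{the two sides receive } 1-z \text{ payments in total.}\tag{2}$$

A *request* for $H$ specifies a *left bit* and a *right bit* at each pole. For a fork it also specifies a side, and for an arrow a mark. With the mark $-$, the right bit at the tail must be unset. With the mark $+$, the left bit at the tail must be unset. A partial solution *meets* the request if the following hold.

- **(a)** At a pole that is a sink of $H$, all edges are marked $0$. As exceptions, the leftmost edge may be $+$ if the left bit is set, and the rightmost edge may be $-$ if the right bit is set.
- **(b)** At the tail, the clockwise sequence consists of incoming edges (only if the left bit is set), then outgoing edges, then incoming edges (only if the right bit is set). The outgoing edges read $-\cdots-$, or $-\cdots-\,0\,+\cdots+$, or $+\cdots+$, for the mark $-$, $0$, or $+$, respectively. The incoming edges are marked $0$, except that the one just before the outgoing edges may be $+$, and the one just after them may be $-$.
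- **(c)** A fork pays the specified side.

By (2), an arrow that meets a request pays its sides exactly as a single edge with the requested mark would. There are constantly many requests, and setting more bits never hurts.

If an arrow can meet a request with the mark $-$ or $+$, then it can also meet it with the mark $0$. To see this, change to $0$ the mark of the last or the first outgoing edge at its tail, respectively. That edge paid a side, so the inner faces are not affected.

The whole graph $G$ is an arrow from $r$ to $t$. It has a solution with the large angle of $r$ in the outer face exactly if it can meet the request with mark $0$ and no bits.

**Lemma 4.** *Let an arrow $Y$ with tail $x$ be a child of $H$, where $x$ is not a pole of $H$. In every partial solution for $H$, the outgoing edges of $Y$ at $x$ are consecutive in the out-list, and $Y$ satisfies (b) for some request.*

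*Proof.* The restriction to $Y$ is a partial solution, and the edges of $Y$ are consecutive around $x$.

Suppose that their clockwise sequence runs over the end of the out-list, through the in-list, and into the start of the out-list. If $Y$ does not contain the edge marked $0$ that leaves $x$, then the sequence starts with $+$ and ends with $-$, so $Y$ pays both of its sides. If $Y$ contains that edge, then the sequence starts with $+$ or ends with $-$, so $Y$ pays a side. Both cases contradict (2).

Hence the sequence consists of a reversed prefix of the in-list, an interval of the out-list, and a reversed suffix of the in-list. If the interval reads $-\cdots-$, then the suffix is empty and the last edge of the interval pays a side. The case $+\cdots+$ is symmetric. By (2), in no case does an incoming edge at $x$ pay a side. So the prefix contains no $-$ and the suffix contains no $+$, which gives (b). ∎

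**Distributing a request.** Fix a request for $H$ and an embedding of its skeleton. At a skeleton vertex $x$, let $A_1,\dots,A_k$ be the children that are arrows with tail $x$. Let $B_1,\dots,B_j$ be the other children at $x$. A *distribution* gives requests to the children by the following rules. Bits that are not mentioned are unset.

- *If $x$ is not a pole*, then $k\ge1$, and the clockwise order must be $A_1,\dots,A_k,B_j,\dots,B_1$. If $j=0$, we call $x$ *free* and choose where this order starts. We choose an index $p\in\{1,\dots,k\}$ and give $A_i$ the mark $-$, $0$, or $+$ for $i<p$, $i=p$, or $i>p$, respectively. The left bit goes to one of $A_1,B_1$, and the right bit goes to one of $A_k,B_j$.
- *If $x$ is a sink of $H$*, then the leftmost child inherits the left bit of $H$, and the rightmost child inherits the right bit.
- *If $x$ is the tail of $H$*, then $A_1,\dots,A_k$ must be consecutive. Children may precede them only if the left bit of $H$ is set, and may follow them only if the right bit is set. If $H$ has the mark $0$, we choose $p$ as above. Otherwise all $A_i$ inherit the mark of $H$. The left bit of $H$ is passed to $A_1$ or to the child just before it. The right bit is passed to $A_k$ or to the child just after it.

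We also choose a side for every child that is a fork. The requests of the children determine which faces of the skeleton they pay. The distribution is *balanced* if the two faces at the reference edge are paid as the request for $H$ prescribes, and every other face is paid exactly once.

**Lemma 5.** *$H$ can meet a request if and only if some embedding of its skeleton has a balanced distribution in which every child can meet its request.*

*Proof.* Given such a distribution, glue together the partial solutions of the children. At a non-pole, the outgoing edges of $A_1,\dots,A_k$ form an out-list of the required form. Only one of $A_1,B_1$ holds the left bit. If it is $B_1$, then $A_1$ has no incoming edges before its outgoing ones. So an incoming edge marked $+$ is first in the in-list, and symmetrically one marked $-$ is last. The same reasoning gives (a) and (b) at the poles. Balance gives the required payments.

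Conversely, restrict a partial solution that meets the request to the children. Each arrow satisfies (b). This follows from Lemma 4 at non-poles, and from (b) for $H$ at the tail of $H$. Let $A_p$ contain the outgoing edge marked $0$. Give the left bit to $A_1$ if it has incoming edges before its outgoing ones or if no $B_i$ precedes it, and to the preceding child otherwise. Treat the right bit symmetrically. Give each fork the side that it pays. Then every child meets its request, and the distribution is balanced. ∎

For each node we compute its *table*, the set of requests that it can meet. We show that each request can be decided in time linear in the size of the skeleton.

**Q-node.** A single edge can always be marked $0$. It can be marked $+$ if the left bit at its head is set, and $-$ if the right bit at its head is set. For upward-rightward drawings, we forbid $-$.

**S-node.** There are two children, so there are constantly many distributions. We try them all.

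**P-node.** If $H$ is a fork, then all children are forks, and balance forces all of them to pay toward the specified side. If $H$ is an arrow, then the children form at most five runs: forks, arrows marked $-$, one arrow marked $0$, arrows marked $+$, and forks. Balance forces the forks to pay toward the arrows.

In both cases, only children at the ends of runs receive bits, and all other children of a run receive the same request. There are constantly many different tables. So we can try all choices for the nonempty runs, for the tables of their end children, and for the bits. Each remaining child can be placed exactly if it can meet the request without bits of some run that has two distinct end children.

**R-node.** We try both embeddings of the skeleton. At each vertex, every angle between some $A_i$ and $A_{i+1}$ is paid once, whatever $p$ is. So balance depends only on which angle of each free vertex, and which side of each fork, stays unpaid. It prescribes how many of these lie in each face.

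Let $F$ be the bipartite graph that joins the free vertices and the forks to their incident faces. We claim that $F$ is a forest. A cycle in $F$ gives a closed curve that meets the skeleton only at free vertices and across forks. The curve avoids the reference edge and the poles, so both poles lie on the same side of it.

The other side contains a skeleton vertex, namely a pole of a crossed fork or the head of an arrow leaving a free vertex on the curve. Neither of these is free, so it is not on the curve. Every skeleton vertex on that side is the tail of an arrow, whose head is again on that side. This yields a directed cycle in $G$, a contradiction.

Since $F$ is a forest, at most one choice is balanced, and we find it by repeatedly removing leaves of $F$. It remains to choose the indices $p$ and the bits. We try all of the constantly many ways to pass on the bits at the poles, and we express the rest as a 2-SAT instance.

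- An index $p$ is encoded by variables $[p>i]$, with the implications $[p>i+1]\Rightarrow[p>i]$.
- At a non-pole with $k\ge2$, the bits can be fixed. If $A_1$ has incoming edges there, it needs the left bit, and otherwise it has no use for it. The same holds for $A_k$ and the right bit.
- At a non-pole with $k=1$, we give both bits to $B_1$ and $B_j$ if $A_1$ has no incoming edges there. Otherwise we use variables $\lambda$ and $\rho$, which say that $A_1$ receives the left bit and the right bit, respectively.

In the last case $j\ge2$, because skeleton vertices have degree at least 3. Thus, at a pole where it has no outgoing edge, each child depends on at most one variable. The condition for a fork therefore involves at most two variables, and it is a 2-CNF formula.

Now consider an arrow, and fix the value of the variable at its head, if there is one. If the arrow depends on an index $p$, then the marks that it cannot meet are none, $-$, $+$, both $-$ and $+$, or all three. Having the mark $-$ is a literal, and so is having the mark $+$. Hence the condition for the arrow is a conjunction of literals, or it is false.

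If the arrow depends on $\lambda$ and $\rho$, then it needs at least one of the two bits. Its condition is then $\lambda$, or $\rho$, or $\lambda\wedge\rho$, or $\lambda\vee\rho$, or false. The clause $\lambda\vee\rho$ is required for both values of the head variable.

In all cases, taking the head variable into account gives clauses with at most two literals. The instance has linear size and can be solved in linear time [5].

**Theorem 6.** *For a DAG with one sink and $\sigma$ sources, it can be decided in $O(\sigma n)$ time whether it has an upward- (upward-rightward-) planar L-drawing. If so, a drawing can be constructed in the same time. For upward-rightward-planar L-drawings, the same holds for DAGs with one source and $\sigma$ sinks.*

*Proof.* For each block and each choice of $r$, the skeletons have linear total size, so all tables can be computed in linear time. We obtain a solution by tracing the choices back from the root, and Theorem 3 turns it into a drawing.

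The reflection $(x,y)\mapsto(-y,-x)$ maps an upward-rightward-planar L-drawing of a DAG to one of the reversed DAG. This proves the last statement. ∎

## 5 Open Problems

Our bound for single-sink DAGs is linear only if the number of sources is bounded, because we try every source on the outer face. Can this be avoided? Can plane digraphs be tested in linear time? Is the upward problem polynomial for every fixed number of sinks? Finally, we have not addressed the question of Chaplick et al. [11] about recognizing the digraphs that are edge-maximal among those with a planar L-drawing.
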